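# Convergence to a travelling wave, the hair-trigger effect, and the sharp blow-up exponent for the nonlocal Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u+\mu u^\alpha(1-\kappa J*u^\beta)$ on $\mathbb R^N$, an equation with no comparison principle. For $\alpha=\beta=1$ we prove that every nonzero solution with compactly supported datum converges to the minimal travelling wave, with Bramson's logarithmic delay. This holds in every dimension, either for small $\mu$ and exponentially decaying kernels, or under an explicit Fourier condition that allows oscillating waves. For $\alpha\le\min\{\beta,1+2/N\}$ we show that the hair-trigger effect holds for all $\mu$ if and only if $\operatorname{Re}\hat J\ge0$. Finally, for every bounded kernel and every $\mu$, the threshold between global boundedness and blow-up is exactly $\alpha=1+2\beta/N$.

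## 1. Introduction

Let $\alpha\ge1$ and $\beta,\mu,\kappa>0$. Assume throughout that
$$J\ge0,\qquad \int_{\mathbb R^N}J=1,\qquad J\ge\eta>0\ \text{ on some ball } B_\delta .$$
Rescaling $u$, $x$ and $t$ puts the equation in the form
$$u_t=\Delta u+u^\alpha(1-K*u^\beta),\qquad K=\sigma^{-N}J(\cdot/\sigma),\qquad \sigma=\sqrt\mu. \tag{1}$$
Initial data $u_0$ are bounded and nonnegative. The case $\alpha=\beta=1$ is the classical nonlocal Fisher–KPP equation.

### Previous results

**Fronts.** For the local equation $u_t=\Delta u+u(1-u)$, solutions with compactly supported data converge to the wave of speed 2. The wave is located within a bounded distance of
$$m(t)=2t-\ell(t),\qquad \ell(t)=\tfrac{N+2}{2}\ln t$$
(Bramson [5], Gärtner [9], Ducrot [6], Roquejoffre–Rossi–Roussier-Michon [20]).

For (1) with $N=\alpha=\beta=1$, Berestycki, Nadin, Perthame and Ryzhik [3] constructed waves. Fang and Zhao [7] classified the monotone ones, and uniqueness of non-monotone waves is described as largely open in [12]. Hamel and Ryzhik [11] found the spreading speed. Penington [18] located the front up to $O(\ln\ln t)$, and Bouin, Henderson and Ryzhik [4] located it up to $O(1)$. To my knowledge, convergence to a wave from compactly supported data was not known for any kernel. The selection theorem of Avery and Scheel [2] needs no comparison principle, but it concerns local equations and data close to the front.

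**The state 1.** In dimension one, [3] shows that waves connect 0 to 1 if $\hat J>0$ or $\mu$ is small. Pouchol [19] proved convergence to 1 in bounded domains for kernels of positive type. He left the whole space as an open problem and suggested that his condition might be necessary. Li, Chen and Surulescu [14] obtained convergence on $\mathbb R^N$ only for solutions known in advance to satisfy $u\le1$, and under a condition on $u_0$ that excludes decay at infinity.

**Blow-up.** Global boundedness is proved in [14] for $\alpha<1+\beta\min\{1,2/N\}$. That paper conjectures a blow-up threshold $\hat\alpha(J,\mu)$ and asks when patterns form. Kavallaris and Latos [13] proved blow-up for a different model, with a spatial average over a ball in place of the convolution, when $N\ge3$, $\alpha>N/(N-2)$ and $\alpha\ge\beta>1$.

### New results

**Theorem 1 (fronts).** *Let $\alpha=\beta=1$, and let $u_0\not\equiv0$ have compact support.*

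**(a)** *Assume $\int|x|^2J<\infty$, and let $\sigma>0$ be arbitrary. There is a continuous function $A:S^{N-1}\to(0,\infty)$ such that*
$$\lim_{y\to\infty}\ \limsup_{t\to\infty}\ \sup_{|\omega|=1}\Big|\frac{e^y}{y}\,u\big((m(t)+y)\omega,t\big)-A(\omega)\Big|=0. \tag{2}$$
*Moreover,*
$$u(x,t)\le C(1+y_+)e^{-y}\qquad\text{for } y=|x|-m(t),\ t\ge1, \tag{3}$$
$$\liminf_{t\to\infty}\ \inf_{|x|\le m(t)+L}u(x,t)>0\qquad\text{for every }L. \tag{4}$$
*If also $\operatorname{Re}\hat J\ge0$, then*
$$\lim_{L\to\infty}\ \limsup_{t\to\infty}\ \sup_{|x|\le m(t)-L}|u(x,t)-1|=0. \tag{5}$$

**(b)** *Assume one of the following.*

- **(F)** *$K$ is even, $\int Ke^{\lambda|x|}<\infty$ for some $\lambda>1/2$, and $K(x)\cosh(x\cdot\omega/2)$ has nonnegative Fourier transform for every unit vector $\omega$.*
- **(S)** *$\int Je^{\lambda|x|}<\infty$ for some $\lambda>0$, and $\sigma$ is below a threshold $\sigma_0(J)>0$.*

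*Then for each $\omega$ there is, up to translation, exactly one bounded positive wave $U_\omega(x\cdot\omega-2t)$ with $U_\omega(+\infty)=0$ and $\liminf_{-\infty}U_\omega>0$. It satisfies $U_\omega(-\infty)=1$ and can be normalized by $U_\omega(y)\sim ye^{-y}$ at $+\infty$. With this normalization,*
$$\lim_{t\to\infty}\ \sup_{r\ge0,\ |\omega|=1}\big|u(r\omega,t)-U_\omega\big(r-m(t)-\ln A(\omega)\big)\big|=0 .$$

The moment condition in (a) is essentially optimal: for $N=1$ and tails $|x|^{-3}$, the delay is larger [4].

Condition (F) is not perturbative. Take $\hat J(\xi)=(1+|\xi|^2)^{-1}$, so that $J=\frac12e^{-|x|}$ when $N=1$. The transform in (F) is
$$\operatorname{Re}\big[1+\sigma^2(|\xi|^2-\tfrac14+i\xi\cdot\omega)\big]^{-1},$$
so (F) holds for all $\sigma<2$. For $N=1$ and $\sigma>1$, the characteristic equation $(z^2+2z)(1-\sigma^2z^2)=1$ at the state 1 has no positive root. The theorem therefore covers waves that oscillate around 1.

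**Theorem 2 (hair trigger and patterns).** *Let $\alpha\le1+2/N$ and $\alpha<1+2\beta/N$.*

**(a)** *Assume either that $\alpha\le\beta$ and $\operatorname{Re}\hat J\ge0$, with $\sigma$ arbitrary, or that $\sigma$ is below a threshold $\sigma_1(J,\alpha,\beta)>0$. Then every solution with $u_0\not\equiv0$ converges to 1 locally uniformly.*

**(b)** *Assume $|\xi|^2+\beta\operatorname{Re}\hat J(\sigma\xi)<0$ for some $\xi$. Let $X$ be the set of positive continuous $2\pi$-periodic functions of $x\cdot\xi$, with the uniform topology. Then $\limsup_{t\to\infty}\operatorname{osc}u(\cdot,t)>0$ for a residual set of data in $X$.*

In particular, for $\alpha\le\min\{\beta,1+2/N\}$, **the hair-trigger effect holds for all $\mu$ if and only if $\operatorname{Re}\hat J\ge0$**. The case $\alpha=\beta=1$ answers both of Pouchol's questions. The restriction $\alpha\le1+2/N$ is necessary, since otherwise small solutions decay by comparison with $u_t=\Delta u+u^\alpha$ [8].

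**Theorem 3 (sharp exponent).**

**(a)** *Let $\alpha<1+2\beta/N$, or let $\alpha=1+2\beta/N$ with $\sigma$ small. Then every solution is global, and $\limsup_{t\to\infty}\|u(t)\|_\infty\le M_*$ with $M_*$ independent of $u_0$.*

**(b)** *Let $\alpha>1+2\beta/N$ and $J\in L^\infty$. Then for every $\sigma>0$, some smooth positive bounded datum leads to blow-up in finite time.*

Thus, for bounded kernels, the threshold conjectured in [14] exists, equals $1+2\beta/N$, and depends on neither $J$ nor $\mu$.

We do not settle the endpoint $\alpha=1+2\beta/N$ for large $\mu$, or convergence to a wave outside (F) and (S). Simulations [16] indicate that convergence to a wave can fail for large $\mu$.

The main new tool is identity (12), for the relative entropy of two *arbitrary* solutions. It takes the place of the comparison principle.

**Conventions.** $G_t$ is the heat kernel. Solutions are nonnegative, classical for $t>0$, and continued for as long as they stay bounded. We use uniqueness only for data bounded away from zero, where the nonlinearity is locally Lipschitz. An *entire* solution is one defined for all $t\in\mathbb R$. If $u$ is bounded and $t_n\to\infty$, parabolic estimates and dominated convergence show that $u(x+x_n,t+t_n)$ has a subsequence converging locally uniformly to a bounded entire solution.

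## 2. Two a priori estimates

**Lemma 4.** *Put $q=N(\alpha-1)/2-\beta$. There is $c_0>0$, independent of $\sigma$, with the following property. Suppose $M^{-\beta}+\sigma^NM^q\le c_0$ and $u\le M$ on the time interval $[s,t]$. Then, with $\lambda=(M/2)^{\alpha-1}$,*
$$\|u(t)\|_\infty\le e^{-\lambda(t-s)}\|u(s)\|_\infty+\big(1-e^{-\lambda(t-s)}\big)\frac M2+\frac M4 .$$

*Proof.* Let $g=u^\beta\mathbf 1_{\{K*u^\beta<2\}}$. If a cube of diameter $\delta\sigma/2$ contains a point where $K*u^\beta<2$, the integral of $u^\beta$ over it is at most $2\sigma^N/\eta$. So $g$ has integral at most $2\sigma^N/\eta$ over every such cube. Summing over a tiling gives
$$G_\tau*g\le C(1+\sigma^N\tau^{-N/2}).$$
With $\theta=\min\{1/N,\alpha/\beta\}$,
$$u_t-\Delta u\le-u^\alpha+2u^\alpha\mathbf 1_{\{K*u^\beta<2\}}\le-\lambda(u-M/2)+2M^{\alpha-\theta\beta}g^\theta .$$
Apply Duhamel's formula for $\partial_t-\Delta+\lambda$. By Jensen's inequality, the last term contributes at most
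$$CM^{\alpha-\theta\beta}\int_0^\infty e^{-\lambda\tau}(1+\sigma^N\tau^{-N/2})^\theta\,d\tau\le CM\,(M^{-\beta}+\sigma^NM^q)^\theta .$$
This is at most $M/4$ if $c_0$ is small. ∎

**Proof of Theorem 3(a).** If $q<0$, or if $q=0$ and $\sigma^N\le c_0/2$, the condition of Lemma 4 holds for all $M$ at least some $M_*$.

Take $M\ge\max\{M_*,2\|u_0\|_\infty\}$. As long as $u\le M$, the lemma gives $u\le3M/4$. Hence $u$ is global and bounded. Next, if $M\ge M_*$ and eventually $u\le M$, the lemma gives $\limsup\|u(t)\|_\infty\le3M/4$. Therefore $\limsup\|u(t)\|_\infty\le M_*$. ∎

Letting $s\to-\infty$ in the lemma shows that every bounded entire solution is at most $M_*$. When $q<0$, one $M_*$ works for all $\sigma\le1$.

The next lemma is a version of the Harnack inequality of [4].

**Lemma 5.** *If $u\le M$ on $[t-\tau,t]$ and $V=M^{\alpha-1}(1+M^\beta)$, then*
$$u(x+h,t)^2\le Me^{3V\tau+|h|^2/(2\tau)}\,u(x,t).$$

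*Proof.* Put $v=u(\cdot,t-\tau)$. Since $|u_t-\Delta u|\le Vu$, we have $e^{-V\tau}G_\tau*v\le u(\cdot,t)\le e^{V\tau}G_\tau*v$. By Cauchy–Schwarz,
$$(G_\tau*v)(x+h)^2\le (G_\tau*v^2)(x)\int\frac{G_\tau(z+h)^2}{G_\tau(z)}\,dz\le Me^{|h|^2/(2\tau)}(G_\tau*v)(x).\qquad∎$$

Taking $\tau=1$ and using dominated convergence, we find for each bounded solution a constant $c_1>0$ such that
$$K*u^\beta\le\tfrac12\quad\text{wherever }u\le c_1\text{ and }t\ge1. \tag{6}$$

## 3. Proof of Theorem 2

**Proposition 6.** *Under the hypotheses of Theorem 2(a), every bounded entire solution $w$ with $\inf w>0$ is identically 1.*

*Proof.* We use the entropy of [14, 19], namely $H(s)=\int_1^s(r^\beta-1)r^{-\alpha}dr$. Put $f=w^\beta-1$. Then $H(w)\asymp f^2$ and
$$(\partial_t-\Delta)H(w)=-\gamma(w)|\nabla f|^2-f\,K*f,\qquad \gamma(s)=\frac{\alpha+(\beta-\alpha)s^\beta}{\beta^2s^{\alpha+2\beta-1}} .$$
We claim that there are $\gamma_0,c>0$ with
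$$\gamma(w)\ge2\gamma_0,\qquad \gamma_0|\xi|^2+\operatorname{Re}\hat K(\xi)\ge c\quad\text{for all }\xi. \tag{7}$$
If $\alpha\le\beta$ and $\operatorname{Re}\hat J\ge0$, this is clear, because $\hat K$ is continuous and $\hat K(0)=1$.

For small $\sigma$, we have $w\le M_*$ and hence $|\nabla w|\le C$, uniformly in $\sigma\le1$. A limit of translates of $w$ attains the value $\sup w$. At that maximum point the equation forces $K*w^\beta\le1$. Thus
$$\int J(y)\,(\sup w-C\sigma|y|)_+^\beta\,dy\le1 .$$
So $\sup w\le1+o(1)$ as $\sigma\to0$, uniformly in $w$. We can therefore choose $\gamma_0$ independent of $w$ and of small $\sigma$. Finally, $\hat K(\xi)=\hat J(\sigma\xi)$ is bounded by 1 and tends to 1 locally uniformly. This proves (7).

Now let
$$\phi(x)=\exp\big(-\varepsilon\sqrt{1+|x-x_0|^2}\big),\qquad F=\phi f,\qquad \Sigma=\sup_{x_0,t}\|F\|_2^2<\infty .$$
We have $\|(\phi(\cdot+h)-\phi)f\|_2\le\min\{2,e^{\varepsilon|h|}-1\}\,\Sigma^{1/2}$. Consequently, as $\varepsilon\to0$,
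$$\Big|\int\phi^2f\,K*f-\int F\,K*F\Big|\le\Sigma\int K(h)\min\{2,e^{\varepsilon|h|}-1\}\,dh=o(1)\,\Sigma .$$
Also $|\Delta\phi^2|\le C\varepsilon\phi^2$ and $2\phi^2|\nabla f|^2\ge|\nabla F|^2-2\varepsilon^2F^2$. By (7) and Plancherel's theorem,
$$\frac{d}{dt}\int\phi^2H(w)\le-\int\big(\gamma_0|\nabla F|^2+F\,K*F\big)+o(1)\Sigma\le-c'\int\phi^2H(w)+o(1)\Sigma ,$$
where $c'>0$ does not depend on $\varepsilon$. Integrating from $t=-\infty$ and taking the supremum over $x_0$ and $t$ gives $\Sigma\le o(1)\Sigma$. Hence $\Sigma=0$ for small $\varepsilon$. ∎

**Proof of (a).** By (6), for $t\ge1$ the function $\min\{u,c_1\}$ is a supersolution of
$$v_t=\Delta v+\tfrac12v^\alpha(1-v/c_1).$$
For $1\le\alpha\le1+2/N$, every nonzero solution of this local equation with values in $[0,c_1]$ tends to $c_1$ locally uniformly (Aronson–Weinberger [1]). So every limit of $u(x,t+t_n)$ with $t_n\to\infty$ is a bounded entire solution that is at least $c_1$. By Proposition 6 it equals 1. ∎

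**Proof of (b).** We work in the $L^2$ space of $2\pi$-periodic functions of $x\cdot\xi$. The linearization at 1 is $\mathcal A=\Delta-\beta K*$, which is diagonal in the Fourier basis. Let $\Pi$ be the orthogonal projection onto the modes whose eigenvalue has positive real part. This set of modes is finite and nonempty. Let $\lambda>0$ be the least of these real parts, and put
$$Q(d)=\|\Pi d\|_2^2-\|(1-\Pi)d\|_2^2 .$$

Choose $\rho>0$ so small that the difference $d$ of two solutions with values in $[1-\rho,1+\rho]$ satisfies $\|d_t-\mathcal Ad\|_2\le\frac\lambda4\|d\|_2$. Whenever $Q(d)>0$, we then have
$$\frac{d}{dt}Q(d)\ge2\lambda\|\Pi d\|_2^2-\frac\lambda2\|d\|_2^2\ge\lambda Q(d).$$
Let $X_n$ be the closed set of data in $X$ for which $|u-1|\le\rho$ at all times $t\ge n$. For two data in $X_n$, the difference $d$ stays bounded, so $Q(d(n))\le0$.

Suppose $X_n$ has an interior point. Then the derivative of the time-$n$ map at that point has range in the closed cone $\{Q\le0\}$, which is a proper subset of $L^2$.

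This derivative is the solution operator of an equation $z_t=\Delta z+B(t)z$, with $B(t)$ uniformly bounded on $L^2$. Its adjoint is injective, by backward uniqueness for the inequality $\|p_t-\Delta p\|_2\le C\|p\|_2$ [15]. So its range is dense, a contradiction. Hence $\bigcup X_n$ is meagre.

Finally, suppose $\operatorname{osc}u(\cdot,t)\to0$. The limits of $u(x,t+t_n)$ are then bounded entire solutions of $w'=w^\alpha(1-w^\beta)$. As in (a) they are at least $c_1$, so they equal 1. Thus $u\to1$ uniformly and $u_0\in\bigcup X_n$. ∎

## 4. The leading edge: proof of Theorem 1(a)

In Sections 4 and 5, $\alpha=\beta=1$, so $u$ is bounded by Theorem 3(a). Approximating the leading edge by a Dirichlet heat flow is an idea from [10, 17].

### Step 1. The upper bound

Let $y=|x|-m(t)$, $\Phi=(2-t^{-1/5})y+\sqrt y$, and
$$\bar u=t^{-1}e^tG_t(x)\,\Phi=(4\pi)^{-N/2}\,\Phi\,e^{-y-(y-\ell)^2/(4t)} .$$
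For $y\ge1$, direct computation gives
$$\frac{\bar u_t-\Delta\bar u-\bar u}{t^{-1}e^tG_t}=\frac{y}{5t^{6/5}}+\frac1{4y^{3/2}}-\frac{\sqrt y}{2t}+\Big(\ell'-\frac\ell t-\frac{N-1}{|x|}\Big)\Phi_y .$$
By the weighted AM–GM inequality, the first two terms add up to at least $ct^{-24/25}\sqrt y$. The last term is $O(t^{-1}\ln t)$. So for large $T$, $\bar u$ is a supersolution of $v_t=\Delta v+v$ on $\{y\ge1,\ t\ge T\}$. It is bounded below on $\{y=1\}$.

The function $u(x,t-1)$ is a bounded subsolution of the same equation, and $u(x,T-1)\le CG_T(x)$. Hence $u(x,t-1)\le C\bar u(x,t)$ in this region, and (3) follows.

It follows that $K*u(x,t)\le\Gamma(|x|-m(t))$ for $t\ge1$, where
$$\Gamma(y)=C\int K(h)\min\{1,e^{(|h|-y)/2}\}\,dh .$$
The function $\Gamma$ is bounded and nonincreasing. The moment assumption gives $\int_0^\infty y\Gamma(y)\,dy<\infty$.

### Step 2. A moment that converges

Fix $\omega$ and write $x=(x_1,x')$ with $x_1=x\cdot\omega$. All estimates below are uniform in $\omega$. The function $z(x,t)=e^{x_1}u(x+2t\omega,t)$ has Gaussian decay in $x$ and satisfies
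$$z_t=\Delta z-gz,\qquad 0\le g\le\Gamma(x_1+\ell(t))\quad (t\ge1).$$
Put $d=|x+2t\omega|-2t-x_1\ge0$. By (3),
$$z\le Ce^{-\ell}\big(1+(x_1+\ell)_+\big)e^{-d/2}. \tag{8}$$
If $|x_1|\le t$, then $d\ge|x'|^2/(6t+|x'|)$. Therefore
$$\int\Big(1+\frac{|x'|^2}{t}\Big)z\,dx'\le Ct^{-3/2}\big(1+(x_1+\ell)_+\big)\qquad\text{for }|x_1|\le t. \tag{9}$$

Let $I_\omega(t)=\int_{x_1>0}x_1z\,dx$. Then
$$I_\omega'=\int_{x_1=0}z\,dx'-\int_{x_1>0}x_1gz\,dx .$$
The first term is at most $Ct^{-3/2}(1+\ell)$, so $I_\omega$ is bounded. Splitting the second integral at $x_1=\sqrt t$ gives
$$|I_\omega'|\le Ct^{-3/2}\Big(1+\ell+\int_0^{\sqrt t}s^2\Gamma(s)\,ds\Big)+C\Gamma(\sqrt t).$$
The right side is integrable on $(1,\infty)$, by Fubini's theorem. So $I_\omega(t)$ converges uniformly in $\omega$ to a continuous limit $I_\omega(\infty)$.

To see that the limit is positive, solve $\varphi''=\Gamma\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Convexity gives $\varphi(s)\le s\varphi'(s)$, and then Gronwall's lemma gives $s\le\varphi(s)\le Cs$. Since $g\le\Gamma(x_1)$, the integral $\int_{x_1>0}\varphi(x_1)z$ is nondecreasing for $t\ge1$. Hence $I_\omega(\infty)>0$. Define
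$$A(\omega)=(4\pi)^{-N/2}I_\omega(\infty).$$

Finally, $\Delta(x_1|x|^2)=(2N+4)x_1$. Together with (9), this shows that the time derivative of $\int_{x_1>0}x_1|x|^2z$ is bounded above. So
$$\int_{x_1>0}x_1|x|^2z\,dx\le Ct. \tag{10}$$

### Step 3. Proof of (2)

Fix $\varepsilon\in(0,\frac12)$. For large $t$, write $\ell=\ell(t)$ and set
$$Z(x,s)=e^{\ell}z(x-\ell\omega,s),\qquad x_1\ge0,\quad \varepsilon t\le s\le t .$$
Then $Z(y\omega,t)=e^yu((m(t)+y)\omega,t)$.

The number $L_\varepsilon=\ell(t)-\ell(\varepsilon t)$ does not depend on $t$. By (8),
$$Z\le C_\varepsilon(1+x_1),\qquad |Z_s-\Delta Z|\le\gamma_\varepsilon(x_1):=C_\varepsilon(1+x_1)\Gamma(x_1-L_\varepsilon),$$
and $\gamma_\varepsilon\in L^1(0,\infty)$. Let $Z^D$ solve the heat equation in $\{x_1>0\}$ with zero boundary values and $Z^D=Z$ at $s=\varepsilon t$. The maximum principle gives
$$|Z-Z^D|\le\Psi_\varepsilon(x_1):=C_\varepsilon+\int_0^\infty\min\{x_1,r\}\gamma_\varepsilon(r)\,dr .$$
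Note that $\Psi_\varepsilon(y)=o(y)$ as $y\to\infty$.

Put $\tau=(1-\varepsilon)t$. The Dirichlet heat kernel $p_\tau(y\omega,x)=G_\tau(y\omega-x)(1-e^{-yx_1/\tau})$ satisfies
$$1-\frac{y^2+|x|^2}{\tau}\le\frac{(4\pi)^{N/2}\,\tau^{(N+2)/2}\,p_\tau(y\omega,x)}{yx_1}\le1 .$$
As $t\to\infty$, we also have
$$\int_{x_1>-\ell}(x_1+\ell)\,z(x,\varepsilon t)\,dx\to I_\omega(\infty),$$
$$\frac1t\int_{x_1>-\ell}(x_1+\ell)\,|x+\ell\omega|^2z(x,\varepsilon t)\,dx\le C\varepsilon+o(1).$$
Indeed, by (9), the slab $|x_1|\le t^{1/4}$ contributes $O_\varepsilon(t^{-3/4})$ to both expressions and to $I_\omega(\varepsilon t)$. On $x_1>t^{1/4}$ we have $\ell=o(x_1)$, and we use Step 2 and (10).

Since $e^\ell=t^{(N+2)/2}$, these estimates give, for each fixed $y>0$,
$$\limsup_{t\to\infty}\ \sup_\omega|Z(y\omega,t)-A(\omega)y|\le C\varepsilon y+\Psi_\varepsilon(y).$$
Divide by $y$, let $y\to\infty$, and then let $\varepsilon\to0$. This proves (2).

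### Step 4. Behind the front

For each large $L$, (2) bounds $u$ from below on the spheres $|x|=m(t)+L$ for all large $t$. By (6), $\min\{u,c_1\}$ is a supersolution of the heat equation. The minimum principle gives (4).

Suppose $t_n\to\infty$ and $|x_n|-m(t_n)\to-\infty$. By (4), every limit of $u(x+x_n,t+t_n)$ is bounded away from zero. So (5) holds whenever Proposition 6 applies. ∎

## 5. Rigidity of fronts: proof of Theorem 1(b)

Let $A>0$. Call a bounded entire solution $w$ an *$(\omega,A)$-front* if, with $y=x\cdot\omega-2t$,
$$\inf_{y\le L}w>0\ \text{ for every }L,\qquad \frac{e^yw}{y}\to A\ \text{ uniformly as }y\to\infty .$$

**Proposition 7.** *Under (F) or (S), there is at most one $(\omega,A)$-front.*

*Proof.* Let $v$ and $w$ be two such fronts. We write them in the frame moving with velocity $2\omega$, so that $y=x_1$. Then
$$v\asymp w\asymp\big(1+(x_1)_+\big)e^{-(x_1)_+}.$$
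Since $K$ is bounded below near the origin, $K*v\ge cv$ and $K*w\ge cw$. Interior estimates give $|\nabla v|+|\nabla w|\le Cv$. Both functions satisfy
$$(\partial_t-\Delta)(e^{x_1}w)=-(K*w)\,e^{x_1}w. \tag{11}$$

*Step 1: the relative entropy vanishes at infinity.* Let $\zeta=e^{x_1}w-Ax_1$. Since $K$ has an exponential moment, $|\zeta_t-\Delta\zeta|\le Ce^{-kx_1}$ on $\{x_1>0\}$ for some $k>0$. Also $\zeta$ is bounded on $\{x_1=0\}$ and is uniformly $o(x_1)$ at infinity.

The maximum principle holds for bounded functions on $\{0<x_1<R\}\times\mathbb R$. For every $\varepsilon>0$, taking $R$ large gives $|\zeta|\le C'(2-e^{-kx_1})+\varepsilon x_1$, with $C'$ independent of $\varepsilon$ and $R$. So $\zeta$ is bounded on $\{x_1>0\}$. The same holds for $v$.

Put
$$f=w-v,\qquad \psi=\ln(w/v),\qquad E=e^{x_1}f\psi .$$
We have shown that $e^{x_1}|f|\le C$. Since $E\asymp e^{x_1}f^2/v$, it follows that
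$$0\le E\le\frac{C}{1+|x_1|}.$$

*Step 2: the entropy identity.* The function $(a,b)\mapsto(a-b)\ln(a/b)$ has Hessian form $(a+b)(da/a-db/b)^2$. Applying the chain rule to (11) gives
$$(\partial_t-\Delta)E=-e^{x_1}\Big[(v+w)|\nabla\psi|^2+2f\,K*f+\mathcal R\Big], \tag{12}$$
where
$$\mathcal R=(w\psi-f)\,K*w+(f-v\psi)\,K*v .$$
The factors $w\psi-f$ and $f-v\psi$ are nonnegative, and their sum is $f\psi$. Hence
$$\mathcal R\ge\min\{K*v,K*w\}\,f\psi\ge cf^2 .$$

Fix $t_0$ and $\varepsilon\in(0,1]$. For $t\le t_0$, let $\phi(\cdot,t)=G_{t_0-t}*e^{-\varepsilon|\cdot|}$. Then
$$\phi_t+\Delta\phi=0,\qquad \phi(x+h,t)\le e^{\varepsilon|h|}\phi(x,t).$$
The weight $\phi$ decays exponentially, while $\nabla E$ and the right side of (12) grow at most linearly. So we may integrate by parts:
$$\frac{d}{dt}\int\phi E=-\int\phi e^{x_1}\Big[(v+w)|\nabla\psi|^2+2f\,K*f+\mathcal R\Big]. \tag{13}$$
We show that (13) is nonpositive in each case.

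*Step 3: case (F).* Let $F=\phi^{1/2}e^{x_1/2}f\in L^2$. Then
$$\int\phi e^{x_1}f\,K*f=\iint K(h)\,e^{h_1/2}\Big(\frac{\phi(x)}{\phi(x-h)}\Big)^{1/2}F(x)F(x-h)\,dx\,dh .$$
Replacing the ratio of weights by 1 costs at most
$$\|F\|_2^2\int K(h)\,e^{|h|/2}\big(e^{\varepsilon|h|/2}-1\big)\,dh=o(1)\|F\|_2^2\qquad(\varepsilon\to0).$$
After symmetrizing in $h$, what remains is the quadratic form of convolution with $K(h)\cosh(h_1/2)$. It is nonnegative by (F). For small $\varepsilon$, the error is absorbed by $\int\phi e^{x_1}\mathcal R\ge c\|F\|_2^2$.

*Step 4: case (S).* Put $S=v+w$, so that $f=S\tanh(\psi/2)$. Then
$$-f(x)f(x-h)\le\tfrac1{16}S(x)S(x-h)\,|\psi(x)-\psi(x-h)|^2 .$$
This is trivial when the two values of $\psi$ have the same sign. Otherwise it follows from $|\tanh a|\le|a|$ and $4|ab|\le(|a|+|b|)^2$.

For $\sigma\le1$ we have $v,w\le M_*$. Apply Lemma 5 with $\tau$ equal to the length of the displacement. It gives, for $0\le\theta\le1$,
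$$S(x)S(x-h)\le Ce^{C|h|}S(x-\theta h),$$
with $C$ depending only on $M_*$. We also have
$$|\psi(x)-\psi(x-h)|^2\le|h|^2\int_0^1|\nabla\psi(x-\theta h)|^2\,d\theta .$$
The weight $\phi e^{x_1}$ changes by a factor of at most $e^{2|h|}$ between $x$ and $x-\theta h$. Changing variables, we obtain
$$-2\int\phi e^{x_1}f\,K*f\le\Big(C\sigma^2\int J(h)|h|^2e^{C\sigma|h|}\,dh\Big)\int\phi e^{x_1}S|\nabla\psi|^2 .$$
The factor in parentheses is at most 1 when $\sigma\le\sigma_0(J)$.

*Step 5: conclusion.* In both cases $\int\phi E$ is nonincreasing in $t$. By Step 1,
$$\int e^{-\varepsilon|x|}E(x,t_0)\,dx\le\int\phi E(x,t)\,dx\le C_\varepsilon\Big\|G_{t_0-t}*\frac1{1+|x_1|}\Big\|_\infty .$$
The right side tends to 0 as $t\to-\infty$. So $E(\cdot,t_0)=0$ for every $t_0$, and $v=w$. ∎

**Proof of Theorem 1(b).** First, Proposition 6 applies, so (5) holds. Under (S), we take $\sigma_0\le\sigma_1$. Under (F), $K$ is the product of $K\cosh(x_1/2)$ and the positive definite function $\operatorname{sech}(x_1/2)$, so $\hat K\ge0$.

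Let $t_n\to\infty$ and $\omega_n\to\omega$. Then
$$|x+m(t_n)\omega_n|-m(t_n+t)\to x\cdot\omega-2t .$$
By (2), (4) and the continuity of $A$, every limit $w$ of $u(x+m(t_n)\omega_n,t+t_n)$ is an $(\omega,A(\omega))$-front.

If $h\cdot\omega=2s$, then $w(x+h,t+s)$ is also such a front, and Proposition 7 shows that it equals $w$. So $w$ is a planar travelling wave:
$$w=U_\omega\big(x\cdot\omega-2t-\ln A(\omega)\big),\qquad U_\omega(y)\sim ye^{-y}.$$
By Proposition 7 again, the limit does not depend on the subsequence. Hence
$$u\big((m(t_n)+y_n)\omega_n,t_n\big)\to U_\omega(y-\ln A(\omega))$$
whenever $t_n\to\infty$ and $(\omega_n,y_n)\to(\omega,y)$. This implies uniform convergence on compact subsets of $S^{N-1}\times\mathbb R$.

Estimates (3) and (5) control $u$ for large $|y|$, uniformly in $\omega$, and they pass to the limit $U_\omega$. This gives $U_\omega(-\infty)=1$ and the stated uniform convergence.

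For uniqueness, let $U$ be any profile as in the statement. Then $W=e^yU$ solves $W''=gW$, where $g(y)=\int K(h)U(y-h\cdot\omega)\,dh$ is positive and tends to 0 at $+\infty$. So $W$ is convex and increasing, and $W=O(e^{y/2})$ at $+\infty$. It follows that $U$, and hence $g$, decays exponentially. Gronwall's lemma then shows that $W'$ has a finite positive limit $A$. Thus $U$ defines an $(\omega,A)$-front, and $U=U_\omega(\cdot-\ln A)$. ∎

## 6. Blow-up: proof of Theorem 3(b)

Put $k=\alpha/(\alpha-1)$ and $b=\beta/(\alpha-1)$. The hypothesis says that $b<N/2$. The function $w=u^{1-\alpha}/(\alpha-1)$ solves
$$w_t=\Delta w-kP-a,\qquad P=\frac{|\nabla w|^2}{w},\qquad a=1-(\alpha-1)^{-b}K*w^{-b}.$$
We make $w$ reach zero while $w^2$ stays quantitatively convex near its minimum. Convexity keeps the peak of $u$ so narrow that $a$ remains positive. No symmetry of $J$ is needed.

### The datum

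Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)N/2>b+\varepsilon$. Put $\rho=1/(256N)$, and fix $\nu>0$ small in terms of $N$, $k$ and $\varepsilon$.

Choose a smooth function $w_*$ that equals $\nu|x|^2/2$ on $B_{2r}$, is at least $\nu|x|^2/2$ on $B_{3r}$, and equals a large constant outside $B_{3r}$. Since $K\in L^1\cap L^\infty$ and $2b<N$, taking $r$ small and the constant large gives
$$(\alpha-1)^{-b}K*w_*^{-b}\le\tfrac14 .$$
Let $\Theta_0=\|D^2w_*\|_\infty+1$, where matrices carry the operator norm. Choose a smooth $\Theta$ with $0\le\Theta\le\Theta_0$, equal to 0 on $B_r$ and to $\Theta_0$ outside $B_{2r}$.

Take $w(\cdot,0)=w_*+n_0$ with $n_0>0$ small. Constants below are independent of $n_0$, and $o(1)$ refers to $n_0\to0$.

On compact subintervals of the existence interval $[0,T_{\max})$, $w$ is smooth with bounded derivatives. Its spatial derivatives tend to 0 as $|x|\to\infty$, because translates of $w$ to infinity converge to a spatially constant solution. Define
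$$n(t)=\inf_xw(x,t),\qquad y'=-\frac{\varepsilon y}{4n},\qquad y(0)=\frac\nu2 .$$

We run a continuity argument with the conditions
$$\begin{aligned}&a\ge\tfrac12,\qquad |D^2w|\le5\Theta_0&&\text{on }\mathbb R^N,\\ &D^2w\le4\nu,\qquad D^2w+\frac{\nabla w\otimes\nabla w}{w}\ge\frac y2&&\text{on }B_r .\end{aligned} \tag{14}$$
They hold strictly at $t=0$. Assume they hold on $[0,T]$, where $T<T_{\max}$ and $T\le5n_0$. We show that they then hold with better constants, and that $T<4n_0$. This forces $T_{\max}\le4n_0$.

### Step 1. The minimum decreases

A nonnegative function on $\mathbb R^N$ with Hessian at most $\Lambda$ satisfies $|\nabla w|^2\le2\Lambda w$. So $P$ and $w_t$ are bounded. Hence $|w-w_*|\le Cn_0$, and by interpolation $|\nabla w-\nabla w_*|\le C\sqrt{n_0}$.

Outside $B_{r/2}$ we therefore have $w\ge c$ and $P=|\nabla w_*|^2/w_*+o(1)$. This gives $P\le2\Theta_0$ there, and $P\le3\nu$ on $B_r\setminus B_{r/2}$.

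At a point of $B_{r/2}$, apply Taylor's formula in the direction $-\nabla w$ with step $\sqrt{w/(2\nu)}\le r/4+o(1)$. Since $w\ge0$ and $D^2w\le4\nu$, it gives $P\le8\nu$. Using (14) and the smallness of $\nu$, we conclude that
$$P\le8\nu,\qquad |D^2w|\le8\nu,\qquad -2\le w_t\le-\tfrac14\qquad\text{on }B_r. \tag{15}$$
The infimum $n(t)$ is attained at some $x(t)\in B_{r/2}$. So $n'\le-1/4$ almost everywhere. Hence $T<4n_0$ and
$$y\ge\frac\nu2\Big(\frac n{n_0}\Big)^\varepsilon .$$

### Step 2. The nonlocal term

By (14), $D^2(w^2)\ge ny$ on $B_r$, so $w^2\ge\frac12ny|x-x(t)|^2$ there. At each time, therefore, the set $\{x\in B_r:w\le9n\}$ has measure at most $Cn^{(1-\varepsilon)N/2}$. We deduce that
$$\big|\{x\in B_r:w(x,t)\le h\}\big|\le Ch^{(1-\varepsilon)N/2}\qquad\text{for }0<h\le1 .$$
Indeed, if $n(t)\le h\le n_0$, choose $s\le t$ with $n(s)=h$. Then $t-s\le4h$, so $w(x,t)\le h$ implies $w(x,s)\le9n(s)$. If $h>n_0$, then $w(x,t)\le h$ implies $w_*(x)\le9h$. If $h<n(t)$, the set is empty.

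By the choice of $\varepsilon$, it follows that $\int_{B_r}w^{-b-\varepsilon}\le C$. Since $|w-w_*|\le Cn_0$, uniform integrability shows that $w^{-b}-w_*^{-b}$ is $o(1)$ in $L^1(B_r)$. It is uniformly $o(1)$ outside $B_r$. Hence $a\ge2/3$.

Next, $|D^2w^{-b}|\le Cw^{-b-1}\le Cn^{\varepsilon-1}w^{-b-\varepsilon}$. Since $K\in L^1\cap L^\infty$ and $\|\nabla a\|_\infty^2\le C\|a\|_\infty\|D^2a\|_\infty$, we obtain
$$1+\|\nabla a\|_\infty^2+\|D^2a\|_\infty\le Cn^{\varepsilon-1}\le Cn_0^\varepsilon|y'|=o(1)\,|y'|. \tag{16}$$

### Step 3. The Hessian

For a unit vector $e$, put
$$Q_e=\frac{w_e^2}{w},\qquad X_e=\nabla w_e-\frac{w_e\nabla w}{w},\qquad \mathcal D=\partial_t-\Delta+2k\frac{\nabla w}{w}\cdot\nabla .$$
Differentiating the equation gives
$$\begin{aligned}w\,\mathcal Dw_{ee}&=kPw_{ee}-2k|X_e|^2-wa_{ee},\\ w\,\mathcal DQ_e&=(kP+a)Q_e-2|X_e|^2-2w_ea_e .\end{aligned} \tag{17}$$
Summing the second identity over an orthonormal basis gives the identity for $P$. We claim that on $\mathbb R^N\times[0,T]$, for every $e$,
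$$Y_e:=w_{ee}+Q_e+\Theta>y,\qquad W_e:=w_{ee}-\rho P-\Theta<2\nu-y. \tag{18}$$

Both inequalities hold at $t=0$ and near spatial infinity. At a first point $(x,t,e)$ of equality, we would have $\mathcal DY_e\le-|y'|$ or $\mathcal DW_e\ge|y'|$, respectively.

Outside $B_r$, (16) and (17) show that $\mathcal DY_e$ and $\mathcal DW_e$ are both $o(1)|y'|$. So the point lies in $B_r$, where $\Theta=0$. In both cases below we use $2|w_ea_e|\le\frac14Q_e+4wa_e^2$.

*Suppose $Y_e=y$.* Then $e$ is an eigenvector of $D^2w+\nabla w\otimes\nabla w/w$ with eigenvalue $y$. So $X_e=ye-2w_e\nabla w/w$, and $|X_e|^2\le2y^2+8PQ_e$. By (15)–(17),
$$\mathcal DY_e\ge\frac{\big(\frac14-128(k+1)\nu\big)Q_e-4(k+1)y^2}{w}-o(1)|y'|\ge-\Big(\frac{8(k+1)\nu}{\varepsilon}+o(1)\Big)|y'| .$$
For small $\nu$ this is a contradiction.

*Suppose $W_e=2\nu-y$.* Then $e$ is an eigenvector of $D^2w$ with eigenvalue $\Lambda\in[\nu,4\nu]$. Hence
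$$|X_e|^2=\Lambda^2-2\Lambda Q_e+PQ_e\ge\nu^2-8\nu P .$$
By (15), $|X_{e'}|\le16\nu$ for every unit vector $e'$. So (16) and (17) give
$$\mathcal DW_e\le\frac{(18k\nu-\rho/4)P+(512N\rho-2k)\nu^2}{w}+o(1)|y'|\le o(1)|y'| .$$
This is again a contradiction, and (18) is proved.

### Step 4. Conclusion

On $B_r$, (18) gives $D^2w\le3\nu$ and $D^2w+\nabla w\otimes\nabla w/w\ge y$. Since $P\le2\Theta_0$ everywhere, it also gives $|D^2w|\le3\Theta_0$ on $\mathbb R^N$. Together with $a\ge2/3$, this improves every inequality in (14). Therefore $T_{\max}\le4n_0$, and $u$ blows up in finite time. ∎
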